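\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^{2}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}

\title{Circle Actions on 4-Manifolds with Free Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melvin asked whether a closed orientable 4-manifold with free fundamental group and an effective action of a compact connected Lie group must be a connected sum of standard pieces (Problem 4.56 in Kirby's list). We show that this always holds after a single stabilization with $S^{2}\times S^{2}$. It holds without stabilization if the intersection form is definite or zero, if $\min(b_{2}^{+},b_{2}^{-})\geq\max(b_{1},2)$, or if some circle subgroup has two fixed surfaces. The remaining unstabilized cases are left open. We also show that a 4-manifold with a circle action, torsion-free fundamental group and $\chi>|\sigma|+2$ is the connected sum of a manifold with a semifree action and copies of $S^{2}\times S^{2}$ and $\pm\CP$. The proofs remove exceptional orbits by non-equivariant diffeomorphisms.
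\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A closed simply-connected 4-manifold with a non-trivial smooth circle action is a connected sum of copies of $S^{2}\times S^{2}$ and $\pm\CP$. This follows from work of Fintushel \cite{Fin77,Fin78}, Pao \cite{Pao78} and Yoshida \cite{Yos78}, together with Perelman's proof of the Poincar\'e conjecture \cite{MT07}. Fintushel also classified circle actions on arbitrary closed oriented 4-manifolds by their weighted orbit spaces. That classification is equivariant, and it does not identify the underlying manifolds.

Call a 4-manifold \emph{standard} if it is diffeomorphic to a connected sum, possibly empty, of copies of $S^{1}\times S^{3}$, $S^{2}\times S^{2}$ and $\pm\CP$. The following question is due to Melvin. We state it with the summands $\pm\CP$ allowed, since they already occur in the simply-connected case.

\begin{question}[\cite{Kir97}, Problem 4.56]
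\label{q:melvin}
Let $M$ be a closed orientable smooth 4-manifold with free fundamental group, on which a non-trivial compact connected Lie group acts effectively. Is $M$ standard?
\end{question}

Non-abelian groups were treated by Melvin--Parker \cite{MP86}, and many actions of the 2-torus by Melvin \cite{Mel81}. Every such group contains a circle, so the general case is that of circle actions. Here the orbit space can contain a complicated link, over which lie tori of exceptional orbits. These tori do not occur when $M$ is simply-connected. Chen \cite{Che15} studied the smooth classification of fixed-point free actions when $\pi_{1}$ has infinite center, which excludes free groups of rank at least two.

Throughout, actions are smooth and effective, and $M$ denotes a closed connected oriented smooth 4-manifold. We write
\[m(M)=\min\big(b_{2}^{+}(M),b_{2}^{-}(M)\big),\]
and $S$, $S'$ denote $S^{2}$-bundles over $S^{2}$, trivial or not. Our first result answers Question \ref{q:melvin} up to one stabilization.

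\begin{theorem}
\label{thm:stable}
Suppose that $M$ admits a circle action and $\pi_{1}(M)$ is free. Then $M\#S$ is standard, for either choice of $S$.
\end{theorem}

In the following cases no stabilization is needed.

\begin{theorem}
\label{thm:unstable}
Suppose that $M$ has a circle action and $\pi_{1}(M)$ is free of rank $r$. Then $M$ is standard if any one of the following holds:
\begin{enumerate}
    \item $m(M)=0$.
    \item $m(M)\geq\max(r,2)$.
    \item The fixed set has at least two 2-dimensional components.
\end{enumerate}
\end{theorem}

Standard manifolds are determined by $b_{1}$ and the intersection form, so we obtain:

\begin{corollary}
Let $M$ be standard, with $m(M)=0$ or $m(M)\geq\max(b_{1}(M),2)$. Then every smooth manifold which is homotopy equivalent to $M$ and admits a circle action is diffeomorphic to $M$.
\end{corollary}

These results fall short of a complete answer to Question \ref{q:melvin}. They leave open the actions with at most one fixed surface and $1\leq m(M)<\max(r,2)$. Two families that we cannot identify in general without stabilizing are:
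\begin{itemize}
    \item The result of surgery on $S^{1}\times L(p,q)$ along a regular Seifert fiber of $L(p,q)$ which generates its fundamental group. Here $r=m=1$. These are analogues of Scharlemann's manifold \cite{Sch76,Akb99}.
    \item The double of the exterior of the three singular points in a weighted projective plane with pairwise coprime weights greater than one. Here $r=2$ and $m=1$.
\end{itemize}

Part of the argument uses only that the fundamental group has no torsion. Recall that an action is \emph{semifree} if it is free outside its fixed set.

\begin{theorem}
\label{thm:torsion_free}
Suppose that $\pi_{1}(M)$ is torsion-free and $M$ admits a circle action with a fixed point. Then $M\#S\cong M_{0}\#Q$, where $M_{0}$ admits a semifree circle action with a fixed point and $Q$ is simply-connected and standard. If $\chi(M)>|\sigma(M)|+2$, then $M$ itself has such a decomposition.
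\end{theorem}

The basic move trades a torus of exceptional orbits, together with a surgery on one of those orbits, for a surgery on a principal orbit. When both orbits are null-homotopic, the move consumes one summand $S$ and returns another. A single summand therefore removes all of the tori in turn. Without fixed points the orbits need not remain null-homotopic. In that case we change the Euler class of the action before each move, so that a principal orbit is homotopic to the exceptional one.

The local tools are versions of known ones. Lemma \ref{lem:twist} is a form of Gompf's fishtail lemma \cite{Gom10}, and Lemma \ref{lem:twin} follows the lines of Montesinos' work on twins \cite{Mon83}. Changing the action while keeping the manifold is Pao's replacement trick \cite{Pao78}. Baykur--Sunukjian \cite{BS13} used one stabilization to undo logarithmic transforms of simply-connected manifolds.

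\subsection{Organization}

Section \ref{sec:twisting} constructs the diffeomorphisms that we need. In Section \ref{sec:simplifying} we use them to simplify a circle action, and prove Theorem \ref{thm:torsion_free}. Section \ref{sec:euler} treats semifree and fixed-point free actions, and proves Theorem \ref{thm:stable}. Section \ref{sec:bad} uses spheres in the orbit space to prove Theorem \ref{thm:unstable}.

\section{Twisting Along a Surgered Circle}
\label{sec:twisting}

We write $X_{\gamma}$ for the result of surgery on a circle $\gamma$ in an oriented 4-manifold $X$, with one of the two possible framings. Freely homotopic circles in a 4-manifold are isotopic. In particular, if $\gamma$ is null-homotopic then the two surgeries give $X\#S$ for the two bundles $S$.

In this section $X$ is compact, and $T$ is a component of $\del X$, identified with $\RR^{3}/\ZZ^{3}$. Fix a collar $T\times[0,1]$ with $T=T\times\{0\}$. For a primitive class $v\in H_{1}(T)$, let $X(v)$ be obtained by gluing $T^{2}\times D^{2}$ to $T$ so that $\del D^{2}$ represents $\pm v$. This determines the gluing up to a diffeomorphism of $T^{2}\times D^{2}$.

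We represent a primitive class $\gamma\in H_{1}(T)$ by a linear circle in $T\times\{\frac{1}{2}\}$. Its translation-invariant framing is called \emph{even}, and the other framing is called \emph{odd}.

\begin{lemma}
\label{lem:twist}
Let $v,\gamma\in H_{1}(T)$ be primitive, let $\varphi:H_{1}(T)\to\ZZ$ be a homomorphism with $\varphi(\gamma)=0$, and let $k\in\ZZ$. Suppose that the framing of $\gamma$ is odd or that $k$ is even. Then
\[X(v)_{\gamma}\cong X\big(v+k\varphi(v)\gamma\big)_{\gamma},\]
with the same framing on both sides.
\end{lemma}

\begin{proof}
Write $T=T^{2}\times S^{1}$ with $\gamma=\{b_{0}\}\times S^{1}$. Represent $\varphi$ by a map $u:T^{2}\to S^{1}$ which equals $1$ near $b_{0}$, and put $f(b,t)=(b,u(b)^{k}t)$. Since $f_{*}(x)=x+k\varphi(x)\gamma$, it suffices to extend $f$ to a diffeomorphism of $X_{\gamma}$.

The annulus in the collar running from $\gamma\times\{\frac{1}{4}\}$ to the surgery region is capped off by a disk $D^{2}\times\{\mathrm{pt}\}\subset D^{2}\times S^{2}$. We may realize the odd framing by one full rotation about the collar direction. Hence $X_{\gamma}$ contains a cobordism $W$, obtained from $T\times[0,\frac{1}{4}]$ by attaching a 2-handle along $\gamma$. Relative to the invariant framing, this handle has framing $0$ in the even case and $\pm1$ in the odd case.

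Extend $f$ over $W$ as a product on $T\times[0,\frac{1}{4}]$ and by the identity on the handle. The other boundary component $Z$ of $W$ is a Dehn surgery on a fiber of $T^{2}\times S^{1}$. It inherits a circle action, and $f|_{Z}$ is multiplication by the invariant function $u^{k}$. We show that $f|_{Z}$ is isotopic to the identity. Inserting this isotopy in a collar of $Z$ then extends $f$ by the identity over the rest of $X_{\gamma}$.

In the odd case $Z$ is a principal circle bundle over $T^{2}$ with Euler number $\pm1$. Choose a connection of constant curvature. The horizontal lift of the loop of translations in a direction $a\in H_{1}(T^{2})$ is an isotopy from the identity to multiplication by a function $T^{2}\to S^{1}$. This function has degree $\pm a\cdot a'$ on a loop $a'$. Every homotopy class of functions arises in this way, so $f|_{Z}$ is isotopic to the identity.

In the even case $Z=\del(T_{0}\times D^{2})$, where $T_{0}$ is a once-punctured torus and the circle rotates $D^{2}$. The group $H^{1}(T_{0})$ is generated by the duals of two properly embedded arcs, and the preimage of each arc in $Z$ is a 2-sphere. Multiplication by the corresponding function is the twist along that sphere. Its square is isotopic to the identity because $\pi_{1}(SO(3))=\ZZ/2$. As $k$ is even, the same holds for $f|_{Z}$.
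\end{proof}

\begin{lemma}
\label{lem:twin}
Let $(v,\gamma)$ be a basis of a direct summand $\Lambda\subset H_{1}(T)$, and let $h\in\Lambda$ be primitive. For either framing of $\gamma$ there are a basis $(v',h)$ of $\Lambda$ and a framing of $h$ such that $X(v)_{\gamma}\cong X(v')_{h}$.
\end{lemma}

\begin{proof}
We describe a spin structure on the collar by its difference $\eps:H_{1}(T)\to\ZZ/2$ from the translation-invariant one. The latter restricts to the non-bounding spin structure on each linear circle. Thus $\eps$ extends over the filling with meridian $w$ if and only if $\eps(w)=1$. It extends over exactly one of the two surgeries on a linear circle $\delta$, and this is the odd one if and only if $\eps(\delta)=0$.

Since $v$ and $\gamma$ are independent modulo $2$, we can choose $\eps$ with $\eps(v)=1$ which extends over the given surgery on $\gamma$. For each primitive $w\in\Lambda$ with $\eps(w)=1$, put
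\[N(w)=X(w)_{\delta},\]
where $(w,\delta)$ is a basis of $\Lambda$ and the surgery is the one over which $\eps$ extends. Any two choices of $\delta$ are isotopic, up to orientation, in the union of the collar and the filling. The spin structure is defined on this union, so $N(w)$ does not depend on $\delta$. Note that $N(v)=X(v)_{\gamma}$.

Suppose that $(w,w')$ is a basis of $\Lambda$ with $\eps(w)=\eps(w')=1$. We may use $\delta=w'-w$ for both $N(w)$ and $N(w')$, and the surgery is then odd. Lemma \ref{lem:twist}, with $k=1$ and $\varphi(w)=1$, gives $N(w)\cong N(w')$.

Now let $n=|w\cdot h|$, where the dot denotes the determinant on $\Lambda$. A vector $w'$ as above exists and may be changed by multiples of $2w$. If $n\geq2$, we can therefore arrange $|w'\cdot h|\leq n$. The inequality is strict, because $w\cdot h$ and $w'\cdot h$ are coprime. If $n=0$, then $|w'\cdot h|=1$. Starting from $v$, we thus reach $v'$ with $|v'\cdot h|=1$, and $N(v')=X(v')_{h}$.
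\end{proof}

\section{Simplifying a Circle Action}
\label{sec:simplifying}

In Section \ref{subsec:background} we recall the local structure of circle actions. In Section \ref{subsec:tori} we remove tori of exceptional orbits, and in Section \ref{subsec:reduction} we simplify the rest of the orbit structure.

\subsection{Background}
\label{subsec:background}

The following facts come from the slice theorem; see \cite{Fin77,Fin78}. The orbit space $Y=M/S^{1}$ is a compact oriented 3-manifold. The fixed set consists of isolated points and of oriented surfaces, and the surfaces map onto $\del Y$. Near an isolated point the action is $t\cdot(z,w)=(t^{a}z,t^{b}w)$ in oriented coordinates, with $a,b$ non-zero and coprime. The \emph{sign} of the point is the sign of $ab$.

An orbit with stabilizer $\ZZ/n$, $n\geq2$, is \emph{exceptional of order $n$}. The closure of a component of the union of the exceptional orbits is either a torus, or a sphere whose poles are isolated fixed points. We call these \emph{multiple tori} and \emph{multiple spheres}. An action is \emph{reduced} if it has no multiple spheres. Its isolated fixed points then have $|a|=|b|=1$.

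We write $h$ for a principal orbit and for its class in $\pi_{1}(M)$. This class is central, and it is trivial if there is a fixed point. An exceptional orbit $c$ of order $n$ satisfies $c^{n}=h$. For a reduced action, the exterior of the fixed set is a Seifert fibration over a compact orientable 3-orbifold $\OO$. The singular locus of $\OO$ is a link, with one component for each multiple torus, and van Kampen's theorem gives
\begin{equation}
\label{eq:pi1}
    \pi_{1}^{\orb}(\OO)\cong\pi_{1}(M)/\langle h\rangle.
\end{equation}
The group $\pi_{1}(Y)$ is obtained by killing the meridians of this link, which have finite order. So if the group \eqref{eq:pi1} is torsion-free, it equals $\pi_{1}(Y)$.

We use three fixed point formulas \cite{AS68}. The Euler characteristic of $M$ is that of the fixed set. The signature of $M$ is the sum of the signs of the isolated fixed points. Finally,
\begin{equation}
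\label{eq:localization}
    \sum_{\text{isolated points}}\frac{1}{ab}=\sum_{\text{fixed surfaces }F}F\cdot F.
\end{equation}

Let $\Sigma\subset M$ be an invariant sphere which the circle rotates with speed $n\geq1$. Its normal bundle is an equivariant complex line bundle. It is determined by its weights $a,b$ at the two poles, which satisfy
\begin{equation}
\label{eq:sphere}
    a-b=\pm n\,\Sigma\cdot\Sigma.
\end{equation}
We will use the following equivariant operations.
\begin{itemize}
    \item \emph{Blowing down.} If $\Sigma\cdot\Sigma=\pm1$, we can replace a neighborhood of $\Sigma$ by a ball with a linear action of weights $a,b$, up to sign. This writes $M=M'\#(\pm\CP)$, with an action on $M'$.
    \item \emph{Surgery on a sphere.} If $\Sigma\cdot\Sigma=0$, then $\Sigma$ has a neighborhood $S^{2}\times D^{2}$ whose factors are rotated with speeds $n$ and $a$. Replace it by $D^{3}\times S^{1}$, with the same speeds. This writes $M=M'_{c}$, with an action on $M'$, where $c=\{0\}\times S^{1}$.
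    \item \emph{Surgery on a principal orbit.} For either framing, the action extends over $M_{h}$ without new exceptional orbits. For the invariant framing, rotate the first factor of $D^{2}\times S^{2}$; this adds a fixed sphere. For the other framing, rotate both factors; this adds two isolated fixed points. We again call these framings even and odd.
\end{itemize}

\subsection{Removing Multiple Tori}
\label{subsec:tori}

\begin{lemma}
\label{lem:remove}
Let $c$ be an orbit on a multiple torus of $M$. For either framing of $c$ we have $M_{c}\cong M'_{h}$, where $h$ is a suitably framed principal orbit of a circle action on a manifold $M'$. This action has the same orbit space, fixed set and exceptional orbits as $M$, except that the given torus is replaced by principal orbits.
\end{lemma}

\begin{proof}
The torus has an invariant neighborhood $S^{1}\times V$, where the circle acts only on the Seifert-fibered solid torus $V$. Let $X$ be the exterior of this neighborhood, and let $\Lambda=H_{1}(\del V)\subset H_{1}(\del X)$. Then $M=X(v)$, where $v\in\Lambda$ is the meridian of $V$. The principal orbit $h$ is a primitive element of $\Lambda$. The core $c$ is isotopic to a longitude $\gamma$, and $(v,\gamma)$ is a basis of $\Lambda$.

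Lemma \ref{lem:twin} gives $M_{c}\cong X(v')_{h}$, where $(v',h)$ is a basis of $\Lambda$. Hence the action on $\del V$ extends freely over the solid torus with meridian $v'$. Take $M'=X(v')$.
\end{proof}

\begin{proposition}
\label{prop:stable}
Suppose that $\pi_{1}(M)$ is torsion-free and $M$ has a reduced action with a fixed point. For either $S$ we have $M\#S\cong M_{0}\#S'$, where $M_{0}$ has a semifree action with a fixed point.
\end{proposition}

\begin{proof}
Let $c$ be an orbit of order $n$ on a multiple torus. Then $c^{n}=h=1$, so $c$ is null-homotopic, and $M\#S\cong M_{c}$ for a suitable framing. By Lemma \ref{lem:remove} this is $M'_{h}$, where $M'$ has one fewer multiple torus. Since $M'$ has a fixed point, $M'_{h}\cong M'\#S'$. In particular $\pi_{1}(M')\cong\pi_{1}(M)$, so we can repeat the argument until no multiple tori remain.
\end{proof}

\subsection{Reducing the Fixed Set}
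\label{subsec:reduction}

The next proposition adapts the decomposition arguments of \cite{Fin78,Pao78}.

\begin{proposition}
\label{prop:reduction}
Let $M$ have a circle action. Then $M\cong M_{1}\#Q$, where $Q$ is a connected sum of copies of $S^{2}\times S^{2}$ and $\pm\CP$, and $M_{1}$ has a reduced action of one of the following types:
\begin{enumerate}
    \item[(I)] The fixed set is a union, possibly empty, of surfaces of positive genus.
    \item[(II)] $M_{1}=N_{h}$ is obtained by surgery on a principal orbit of a fixed-point free action on a manifold $N$.
\end{enumerate}
If the action on $M$ has a fixed point, or is semifree, then the same holds for $M_{1}$. If $m(Q)=0$, then $M_{1}$ has at least as many fixed surfaces as $M$.
\end{proposition}

\begin{proof}
We first remove the multiple spheres, by induction on their number. Let $\Sigma$ be one of maximal order $n$. Its normal weights $a,b$ are coprime to $n$. Each of $|a|,|b|$ is either $1$ or the order of another multiple sphere, so $1\leq|a|,|b|<n$. By \eqref{eq:sphere} we have $|\Sigma\cdot\Sigma|\leq1$.

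If $\Sigma\cdot\Sigma=\pm1$, blow down $\Sigma$. If $\Sigma\cdot\Sigma=0$, surgery on $\Sigma$ gives $M=M'_{c}$, where $M'$ has fewer multiple spheres and $c$ is an orbit with stabilizer $\ZZ/|a|$. There are three cases:
\begin{itemize}
    \item If $c$ lies on a multiple sphere, it is null-homotopic, and $M\cong M'\#S$.
    \item If $c$ is principal, give $M=M'_{c}$ the action from Section \ref{subsec:background}, which has no new exceptional orbits.
    \item If $c$ lies on a multiple torus, Lemma \ref{lem:remove} reduces us to the previous case.
\end{itemize}
In every case the number of multiple spheres drops, a fixed point remains, and no fixed surface is lost.

We may now assume that the action is reduced, and induct on the number of fixed components. All arcs in $Y$ are chosen to miss the exceptional orbits, to be radial near isolated fixed points, and to be normal to $\del Y$. An arc joining two fixed components then lifts to a smooth invariant sphere.

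If there are both an isolated fixed point and a fixed surface, join them by an arc. The corresponding sphere has normal weights $\pm1$ and $0$, hence square $\pm1$. Blowing it down removes the isolated point.

If there are isolated points but no fixed surfaces, then \eqref{eq:localization} shows that two of the points have opposite signs. The sphere joining them has equal normal weights $\pm1$, hence square zero. Surgery gives $M=N_{h}$, where $N$ has two fewer fixed points. If $N$ has no fixed points, then $M$ has type (II). Otherwise $M\cong N\#S$.

Finally, suppose that there are no isolated points and that some fixed surface $F$ is a sphere. If $F$ is the whole fixed set, then $F\cdot F=0$ by \eqref{eq:localization}. Replacing its neighborhood $D^{2}\times S^{2}$ by $S^{1}\times D^{3}$ shows that $M$ has type (II). Otherwise join $F$ to another fixed surface by an arc. The corresponding sphere has square zero, and surgery on it gives $M=M'_{c}$. In $M'$ the two surfaces are joined by a tube whose waist is $c$. This circle bounds a disk in what remains of $F$, so $M\cong M'\#S$. This is the only step that loses a fixed surface, and it makes $Q$ indefinite.
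\end{proof}

The fixed point formulas give $\sigma(M_{1})=0$ for both types. They also give $\chi(M_{1})\leq0$ for type (I) and $\chi(M_{1})=2$ for type (II). If $m(Q)>0$, then $Q\cong Q'\#S$ with $Q'$ standard. If $m(Q)=0$, then
\begin{equation}
\label{eq:chi}
    \chi(M_{1})=\chi(M)-|\sigma(M)|=2\big(1-b_{1}(M)+m(M)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:torsion_free}]
Write $M\cong M_{1}\#Q$ as in Proposition \ref{prop:reduction}. The first assertion follows by applying Proposition \ref{prop:stable} to $M_{1}$. If $\chi(M)>|\sigma(M)|+2$, then \eqref{eq:chi} cannot hold, so $m(Q)>0$. Hence $M\cong(M_{1}\#S)\#Q'$, and Proposition \ref{prop:stable} applies again.
\end{proof}

\section{Changing the Euler Class}
\label{sec:euler}

Let $N$ be a closed connected oriented 4-manifold with a fixed-point free action, with quotient orbifold $\OO$ and underlying orbit space $Y$. The Borel construction $B=N\times_{S^{1}}ES^{1}$ is a classifying space for $\OO$, and the action has an Euler class $E\in H^{2}(B;\ZZ)$; see \cite{HS91}.

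Given $x\in H^{2}(Y;\ZZ)$, let $P_{x}\to Y$ be the circle bundle with Euler class $x$. Put $N^{x}=(N\times_{Y}P_{x})/S^{1}$, where the circle acts antidiagonally. This manifold has a fixed-point free action with the same quotient orbifold, and its Euler class is $E+x$.

\begin{lemma}
\label{lem:euler}
Suppose that the framing of $h$ is odd or that $x\in2H^{2}(Y;\ZZ)$. Then $N_{h}\cong(N^{x})_{h}$, with the same framing on both sides.
\end{lemma}

\begin{proof}
Write $x=k\cdot PD[J]$, where $J\subset Y$ is a knot missing the singular locus and $k$ is even if the framing is even. The preimage of $J$ is a torus. Let $X$ be its exterior and $\mu$ its meridian. The bundle $P_{x}$ is trivial away from $J$, and we have $N=X(\mu)$ and $N^{x}=X(\mu\pm kh)$. Apply Lemma \ref{lem:twist} with $\gamma=h$ and $\varphi(\mu)=\pm1$.
\end{proof}

\subsection{Semifree Actions}

A compact connected orientable 3-manifold with free fundamental group is a connected sum of handlebodies (possibly balls) and copies of $S^{1}\times S^{2}$, by \cite[Chapter 5]{Hem76} and the Poincar\'e conjecture.

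\begin{proposition}
\label{prop:semifree}
If $\pi_{1}(M)$ is free and $M$ has a semifree action with a fixed point, then $M$ is standard.
\end{proposition}

\begin{proof}
Suppose first that there are no isolated fixed points. Then $\del Y\neq\emptyset$, and $\pi_{1}(Y)\cong\pi_{1}(M)$ is free. We induct on the number of summands of $Y$. If $Y$ is a handlebody, the circle bundle over its interior is trivial. So $M\cong\del(Y\times D^{2})$, which is a connected sum of copies of $S^{1}\times S^{3}$.

Otherwise we choose a properly embedded arc $\alpha\subset Y$ which meets an embedded sphere transversely in one point. For two handlebody summands, take an unknotted arc joining their boundaries. Drilling it out turns their connected sum into a boundary connected sum. For a summand $S^{1}\times S^{2}$, take an arc from $\del Y$ to itself running once along $S^{1}\times\{\mathrm{pt}\}$. Drilling it out replaces that summand by a 1-handle.

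Surgery on the sphere over $\alpha$ gives $M=M'_{c}$. The action on $M'$ is semifree, its orbit space is the drilled manifold $Y'$, and $c$ projects to a meridian of $\alpha$. This meridian bounds a disk in $Y'$, so $c$ is trivial in $\pi_{1}(M')\cong\pi_{1}(Y')$. Thus $M\cong M'\#S$, and $M'$ is standard by induction.

By Proposition \ref{prop:reduction}, it remains to consider $M=N_{h}$ with the odd framing, where $N$ is a principal circle bundle over $Y=\#^{r}S^{1}\times S^{2}$. By Lemma \ref{lem:euler} we may assume that $N=Y\times S^{1}$. The manifold $Y$ has an effective circle action $\rho$ with a fixed point $y_{0}$. The diffeomorphism $(y,t)\mapsto(\rho_{t}(y),t)$ fixes $\{y_{0}\}\times S^{1}$ and exchanges its two framings. So $M$ is also the even surgery, which was treated above.
\end{proof}

\subsection{Fixed-Point Free Actions}

\begin{lemma}
\label{lem:order}
Suppose that $\pi_{1}(N)/\langle h\rangle$ is free of rank $r\geq2$. Then there is $x\in2H^{2}(Y;\ZZ)$ such that the principal orbit has order at most $2$ in $\pi_{1}(N^{x})$.
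\end{lemma}

\begin{proof}
The groups $\pi_{1}(B)$ and $\pi_{1}(Y)$ are both free of rank $r$. The map $B\to Y$ is a cohomology isomorphism once the orders of the exceptional orbits are inverted. It follows that $A=H^{2}(B;\ZZ)=\operatorname{Hom}(H_{2}(B),\ZZ)$ is free abelian of rank $r$, and that it contains $K=H^{2}(Y;\ZZ)$ with finite index.

A central extension of a free group splits, so $h$ has the same order in $\pi_{1}(N^{x})$ as in $H_{1}(N^{x})$. By the Gysin sequence, the subgroup it generates is the cokernel of $E+x:H_{2}(B)\to\ZZ$. We must therefore find an element of $E+2K$ whose divisibility in $A$ is $1$ or $2$.

For every prime $p$ we have
\begin{equation}
\label{eq:primitive}
    \ZZ E+K\not\subset pA.
\end{equation}
Indeed, if $p$ divides the order $n$ of an exceptional orbit, then $E$ restricts to a generator of $H^{2}(B(\ZZ/n);\ZZ)$, so $E\notin pA$. If $p$ divides none of the orders, then it does not divide the index of $K$.

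Choose a positive multiple $d$ of $4$ with $dA\subset2K$. By \eqref{eq:primitive}, for each odd prime $p\mid d$ the coset $E+2K$ contains an element outside $pA$. It also contains an element outside $4A$. The Chinese remainder theorem gives a single element $(x_{1},\dots,x_{r})\in E+2K$ with all of these properties, written in a basis of $A$.

Adding elements of $dA$ preserves these properties and the coset. We may thus arrange first that $x_{1}\neq0$, and then that $x_{2}$ is not divisible by any prime which divides $x_{1}$ but not $d$. The resulting element has divisibility $1$ or $2$.
\end{proof}

\begin{proposition}
\label{prop:typeII}
Let $N$ have a fixed-point free action, and suppose that $\pi_{1}(N_{h})$ is free of rank $r\geq2$. Then $N_{h}$ is standard, for either framing.
\end{proposition}

\begin{proof}
We induct on the number of multiple tori. If there are none, apply Proposition \ref{prop:semifree}. Otherwise, Lemmas \ref{lem:euler} and \ref{lem:order} allow us to assume that $h$ has order at most $2$ in $\pi_{1}(N)$, without changing $N_{h}$ or the quotient orbifold.

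Let $c$ be an exceptional orbit, so that $c^{n}=h$ for some $n$. Since $\pi_{1}(N)/\langle h\rangle$ is torsion-free, $c$ lies in $\langle h\rangle$. Thus $c$ and $h$ generate the same group of order at most $2$, and so they are homotopic. Hence $N_{h}\cong N_{c}$ for some framing of $c$. By Lemma \ref{lem:remove} we have $N_{c}\cong N'_{h}$, where $N'$ has no fixed points and one fewer multiple torus.
\end{proof}

For rank one we need the following result, whose proof is deferred to Section \ref{sec:bad}. That proof does not use Theorem \ref{thm:stable}.

\begin{proposition}
\label{prop:b2zero}
If $M$ has a circle action, $\pi_{1}(M)$ is free and $b_{2}(M)=0$, then $M$ is standard.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
If the action has a fixed point, combine Theorem \ref{thm:torsion_free} with Proposition \ref{prop:semifree}. Otherwise $\chi(M)=0$, so $b_{2}(M)=2r-2$, where $r$ is the rank of $\pi_{1}(M)$. If $r=1$, apply Proposition \ref{prop:b2zero}. If $r\geq2$, the central element $h$ is trivial. Then $M\#S\cong M_{h}$ for a suitable framing, and this is standard by Proposition \ref{prop:typeII}.
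\end{proof}

\section{Bad Spheres in the Orbit Space}
\label{sec:bad}

Let $\OO$ be a compact connected orientable 3-orbifold whose singular locus is a link $\Gamma$. A \emph{bad sphere} is an embedded 2-sphere which meets $\Gamma$ transversely, either in one point or in two points of different orders. It meets some component of $\Gamma$ exactly once, so it is non-separating.

By the orbifold theorem \cite{BLP05}, a compact 3-orbifold without bad 2-suborbifolds is the quotient of a manifold by a finite group. Its local groups then inject into its orbifold fundamental group. We obtain:

\begin{lemma}
\label{lem:bad}
If $\pi_{1}^{\orb}(\OO)$ is torsion-free and $\Gamma\neq\emptyset$, then $\OO$ contains a bad sphere.
\end{lemma}

\subsection{Manifolds with $b_{2}=0$}

The first lemma is a variant of Hantzsche's argument \cite{Han38}.

\begin{lemma}
\label{lem:lens}
Suppose that $\pi_{1}(M)$ is free and $b_{2}(M)=0$. Then every lens space $L$ with finite fundamental group embedded in $M$ is $S^{3}$.
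\end{lemma}

\begin{proof}
Put $\pi=\pi_{1}(M)$. Since $\pi$ is free, $\pi_{2}(M)$ is a finitely generated projective $\ZZ[\pi]$-module \cite[Chapter 3]{Hil02}, and hence a free one \cite{Bas64}. Its module of coinvariants is $H_{2}(M)=0$. So the universal cover $\widetilde{M}$ has $H_{1}=H_{2}=0$.

The lens space lifts to $\widetilde{M}$ and separates it into two pieces $U_{1}$ and $U_{2}$. The Mayer--Vietoris sequence shows that $H_{1}(L)$ is the direct sum of the kernels of the two maps $H_{1}(L)\to H_{1}(U_{i})$. All intersection numbers in $\widetilde{M}$ vanish, so the linking form of $L$ vanishes on each kernel. As $H_{1}(L)$ is cyclic, the kernels have coprime orders and are therefore orthogonal. The linking form is thus zero, and $H_{1}(L)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:b2zero}]
We induct on the rank $r$ of $\pi_{1}(M)$. Since $b_{2}(M)=0$, the summand $Q$ in Proposition \ref{prop:reduction} is $S^{4}$, and we may assume that the action is reduced.

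Suppose first that $h\neq1$. Then $r=1$, because $h$ is central. Following Conner--Raymond \cite{CR71}, we fiber $M$ over the circle. Represent a generator of $H^{1}(M;\ZZ)$ by an invariant closed 1-form. Its value on the generating vector field is constant, and is non-zero because $h$ is non-zero in homology. The form therefore defines a fibration $M\to S^{1}$ inducing an isomorphism on $\pi_{1}$. The fiber is $S^{3}$ by the Poincar\'e conjecture, and $M\cong S^{1}\times S^{3}$ by Cerf's theorem \cite{Cer68}.

Now suppose that $h=1$ and that there are no multiple tori. If there is a fixed point, apply Proposition \ref{prop:semifree}. Otherwise the action is free, and $\chi(M)=0$ gives $r=1$. Then $M$ is a circle bundle over $S^{1}\times S^{2}$ whose Euler class is a generator, so $M\cong S^{1}\times S^{3}$.

Finally, suppose that $h=1$ and that there is a multiple torus. By \eqref{eq:pi1} and Lemma \ref{lem:bad}, the quotient orbifold contains a bad sphere. Its preimage $L$ is a non-separating invariant hypersurface, which is the union of two solid tori. Their meridians have different geometric intersection numbers with $h$, so $L$ is a lens space with finite fundamental group. By Lemma \ref{lem:lens} it is $S^{3}$, and the action on it is conjugate to a linear one \cite{Ray68}. Cut along $L$ and cap off with two linear actions on the 4-ball. This gives $M\cong M'\#(S^{1}\times S^{3})$, where $M'$ has a circle action, $b_{2}(M')=0$, and $\pi_{1}(M')$ is free of rank $r-1$. By induction $M'$ is standard.
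\end{proof}

\subsection{Actions with Two Fixed Surfaces}

\begin{lemma}
\label{lem:system}
Suppose that $\pi_{1}^{\orb}(\OO)$ is torsion-free. Then there is a disjoint union of spheres $\Sigma\subset\OO$, transverse to $\Gamma$ and with connected complement, such that each meridian of $\Gamma$ is trivial in the orbifold fundamental group of its component of a regular neighborhood of $\Sigma\cup\Gamma$.
\end{lemma}

\begin{proof}
We induct on the number of components of $\Gamma$. If $\Gamma\neq\emptyset$, take a bad sphere $\Sigma_{1}$. Let $d$ be the greatest common divisor of the orders of its two cone points, or $d=1$ if it has only one. The relation given by $\Sigma_{1}$ forces the corresponding meridians to have order dividing $d$. Relabel those components of $\Gamma$ by $d$, erasing them if $d=1$. This does not change the orbifold fundamental group of any connected neighborhood of the union of $\Sigma_{1}$ and those components.

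Cut along $\Sigma_{1}$ and cap off with two copies of $B^{3}/(\ZZ/d)$. The result $\OO'$ is connected and has fewer singular components, since for $d>1$ the two components are joined into one. The meridians in the two caps have the same order in $\pi_{1}^{\orb}(\OO')$, so $\pi_{1}^{\orb}(\OO)$ is an HNN extension of $\pi_{1}^{\orb}(\OO')$. The latter group is therefore torsion-free.

By induction $\OO'$ contains a suitable system $\Sigma'$, which we may take to miss the caps. Removing the interiors of the caps does not change orbifold fundamental groups. Hence $\Sigma=\Sigma_{1}\cup\Sigma'$ has the required properties.
\end{proof}

\begin{proposition}
\label{prop:two}
If $\pi_{1}(M)$ is free and $M$ has a reduced action with at least two fixed surfaces, then $M$ is standard.
\end{proposition}

\begin{proof}
Choose $\Sigma$ as in Lemma \ref{lem:system}. Cut the orbit space $Y$ along $\Sigma$ and cap off with balls. The resulting connected 3-manifold has free fundamental group and at least two boundary components. It therefore contains a sphere $R$ and an arc $\alpha$ between two boundary components which meet transversely in one point. We may assume that both miss the caps and the isolated fixed points, and that $\alpha$ misses $\Gamma$. Thus they lie in $Y\setminus\Sigma$.

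Surgery on the sphere over $\alpha$ gives $M=M'_{c}$. The orbit space $Y'$ of $M'$ is the exterior of $\alpha$, and $c$ projects to a meridian of $\alpha$. Since $Y'$ contains a neighborhood of $\Sigma\cup\Gamma$, the meridians of $\Gamma$ are trivial in its orbifold fundamental group. As $M'$ has fixed points, \eqref{eq:pi1} gives $\pi_{1}(M')\cong\pi_{1}(Y')$. The meridian of $\alpha$ bounds the disk $R\cap Y'$, so $c$ is null-homotopic. Hence $M\cong M'\#S$, which is standard by Theorem \ref{thm:stable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Write $M\cong M_{1}\#Q$ as in Proposition \ref{prop:reduction}. If $m(Q)>0$, then $M\cong(M_{1}\#S)\#Q'$ is standard by Theorem \ref{thm:stable}. So we assume that $m(Q)=0$, and show that $M_{1}$ is standard.

In case (1), the equality $\sigma(M_{1})=0$ forces $b_{2}(M_{1})=0$, and Proposition \ref{prop:b2zero} applies. In case (2), equation \eqref{eq:chi} gives $\chi(M_{1})>0$. So $M_{1}$ has type (II), and $\chi(M_{1})=2$ gives $r=m(M)\geq2$. Then Proposition \ref{prop:typeII} applies. In case (3), the action on $M_{1}$ has at least two fixed surfaces, and Proposition \ref{prop:two} applies.
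\end{proof}

\end{document}
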